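# The Full Distribution of Stokes Parameters from Pseudoscalar-Photon Mixing in Random Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the joint probability distribution of the four Stokes parameters of radiation which mixes with a light pseudoscalar in many independent magnetic domains. The conversion is assumed to be small in each domain, but the total conversion is arbitrary. For unpolarized light in a mirror symmetric medium the distribution is a one-parameter Jacobi series. We prove that its error is of the order of the conversion amplitude of a single domain, uniformly in the number of domains. We also obtain the distribution for helical fields and, in non-helical fields, for any initial polarization. For the Cosmic Microwave Background (CMB), each of $Q$, $U$ and $V$ follows a two-sided exponential law, whose width is fixed by the mean dimming and whose asymmetry in $V$ measures the magnetic helicity.

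## 1 Introduction

A light pseudoscalar mixes with the photon in a magnetic field and changes its intensity and polarization [1]. The intergalactic field is often represented by $n$ domains with independent orientations, so the observed Stokes parameters are random variables. Agarwal, Jain, McKay and Ralston [2] expanded them to second order in the mixing angle. They argued that the induced polarization grows linearly with $n$, obtained its histograms by simulation, and applied the result to the CMB.

Other analytic work has dealt with low moments or with limiting regimes. The mean intensity is known at all distances [3], and was recently resummed for white noise fields [4]. Mirizzi and Montanino [5] found its variance for maximal mixing, including absorption. The statistics in the weak and the saturated limits were studied in [6, 7, 8]. For polarization, the most complete treatment is that of Chiba, Jinno and Nomura [9]. They give the means and variances of all Stokes parameters in Gaussian fields, including helical ones, in the Born approximation. To our knowledge, the distribution between the weak and saturated limits has been found only by simulation [10].

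Here we derive the whole joint distribution, to all orders in the accumulated conversion, and bound its error. The diffusion description that we use is familiar from random waveguides [11], and its harmonic analysis has close counterparts in [12, 13]. What we add is the solution for the Stokes parameters and the error bounds which connect it to a finite number of domains.

We begin with the propagation equation. A relativistic wave of frequency $\omega$, with amplitudes $\Psi=(A_1,A_2,\phi)$, obeys $i\,d\Psi/dz=H\Psi$. We neglect absorption, so that $H$ is Hermitian. For a uniform transverse field ${\cal B}_T$ along the first axis, and up to a multiple of the identity [1, 2],

$$
H=\begin{pmatrix}0&0&-g_\phi{\cal B}_T/2\\0&0&0\\-g_\phi{\cal B}_T/2&0&-1/l\end{pmatrix},\qquad l=\frac{2\omega}{\omega_P^2-m_\phi^2}. \tag{1}
$$

Here $g_\phi$ is the coupling, $m_\phi$ the pseudoscalar mass and $\omega_P$ the plasma frequency. We put $\Delta=(l^{-2}+g_\phi^2{\cal B}_T^2)^{1/2}$, $\sin2\theta=g_\phi{\cal B}_T/\Delta$ and $\cos2\theta=1/(l\Delta)$. The pseudoscalar component carries the index 0, and $e_0$ is its unit vector.

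## 2 Basic equations for the distribution of polarization

The transfer matrices of domain $j$ and of the whole path are

$$
T_j=R(\beta_j)P_jR(\beta_j)^{-1},\qquad {\cal T}_n=T_n\cdots T_1 , \tag{2}
$$

where $R(\beta)$ is a rotation about the line of sight. The angles $\beta_j$ are uniform, and all the $\beta_j$ and $P_j$ are independent. The model of [2] has $P_j=e^{-iHz}$, with $z$ the domain size. We allow $P_j$ to be a random unitary matrix. This includes fluctuating sizes and densities, Faraday rotation, birefringence and fields which vary inside a domain.

Consider first an unpolarized beam of unit intensity, $\rho(0)=\frac12(1-e_0e_0^\dagger)$. It evolves into $\rho=\frac12(1-\psi\psi^\dagger)$, where $\psi={\cal T}_ne_0$. Let $x=|\psi_1|^2+|\psi_2|^2$, and let $\hat s$ be the unit Stokes vector of $(\psi_1,\psi_2)$. Then

$$
I=1-\frac x2,\qquad (Q,U,V)=-\frac x2\,\hat s . \tag{3}
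$$

This reduction, and the identity $(1-I)^2=Q^2+U^2+V^2$ which follows from it, appear in [9]. We therefore need the law of the ray $\psi$, a point of the complex projective plane $CP^2$.

For the moment we assume mirror symmetry: the law of each $T_j$ is unchanged under conjugation by ${\rm diag}(1,-1,-1)$. The model of [2] has this property. The domains need not be identically distributed. Assuming $(T_j)_{00}\ne0$, we can write uniquely

$$
T_j=e^{i\Omega(u_j)}K_j,\qquad \Omega(u)=\begin{pmatrix}0&u\\u^\dagger&0\end{pmatrix},\qquad u_j\in\mathbb C^2,\quad |u_j|<\frac\pi2 , \tag{4}
$$

where $K_j$ does not mix photons with the pseudoscalar. The conversion probability of the domain is $\sin^2|u_j|$. We define the conversion depth $\tau$ and the step size $\epsilon$ by

$$
q_j=\langle|u_j|^2\rangle,\qquad \tau=\sum_{j=1}^n q_j,\qquad \epsilon^2=\max_j\frac{\langle|u_j|^4\rangle}{q_j}. \tag{5}
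$$

Note that $q_j\le\epsilon^2$.

Let $\hat K_j$ be the photon block of $K_j$ divided by $(K_j)_{00}$. The amplitude to first order in the $u_j$ obeys $w_j=\hat K_jw_{j-1}+u_j$, with $w_0=0$. By rotation and mirror symmetry $\langle w_j\rangle=0$, and both $\langle w_jw_j^\dagger\rangle$ and $\langle w_jw_j^T\rangle$ are multiples of the identity. Hence $c_j=\langle w_j^Tw_j\rangle$ satisfies

$$
c_j=\zeta_jc_{j-1}+\langle u_j^Tu_j\rangle,\qquad \zeta_j=\tfrac12\langle{\rm tr}\,\hat K_j^T\hat K_j\rangle . \tag{6}
$$

The number $a=\max_{j\le n}|c_j|$ measures how far the amplitude retains a preferred phase.

Our main statement compares $\psi$ with Brownian motion on $CP^2$. Let $\psi_\tau^B$ be the diffusion which starts at $e_0$ and runs for time $\tau$ with generator $L_0=\nabla^2/8$. The metric is that of Fubini and Study, with geodesic distance $\arccos|\psi^\dagger\psi'|$. Let $f$ be any function on $CP^2$ with $|f(\psi)-f(\psi')|\le(1-|\psi^\dagger\psi'|^2)^{1/2}$. We prove in Appendix A that, **for every $n$,**

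$$
\big|\langle f(\psi)\rangle-\langle f(\psi_\tau^B)\rangle\big|\le19\sqrt{\epsilon^2+a}. \tag{7}
$$

For identically distributed domains Eq. (6) is a geometric sum, so $a\le2\epsilon^2/|1-\zeta|$. Since $|1-\zeta|\le2$,

$$
\big|\langle f(\psi)\rangle-\langle f(\psi_\tau^B)\rangle\big|\le\frac{38\,\epsilon}{\sqrt{|1-\zeta|}}. \tag{8}
$$

The errors thus do not accumulate along the path. The bound is also informative when $\tau\ll1$. The photon part of $\psi$ then has size $\sqrt\tau$, so for $\epsilon^2\sim q_j$ the relative error is $O(n^{-1/2})$.

For the model of [2], exponentiating Eq. (1) gives $|u_j|=\epsilon$ and, in the frame of the field, $\hat K={\rm diag}(e^{-2i\xi},e^{-i(\xi+z/2l)})$. Here

$$
\sin\epsilon=\Big|\sin2\theta\,\sin\frac{\Delta z}2\Big|,\qquad 
\xi=\arg\Big(\cos\frac{\Delta z}2+i\cos2\theta\sin\frac{\Delta z}2\Big),\qquad
\zeta=\frac{e^{-4i\xi}+e^{-i(2\xi+z/l)}}2 . \tag{9}
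$$

As $\theta\to0$ at fixed $z/l$, we have $|1-\zeta|\to2|\sin\Delta z|$. The order $\epsilon$ in Eq. (8) cannot be improved. For $n=1$ the quantity $\sqrt x=\sin\epsilon$ is not random, while in the diffusion it has a spread of order $\epsilon$. The test function $f=|\sqrt x-\sin\epsilon|$ detects this difference.

We next solve the diffusion. Its generator and starting point are invariant under $U(2)$ transformations of the photon. Hence **$\hat s$ is uniform on the Poincaré sphere and independent of $x$.** The volume element is $2x\,dx$, and on functions of $x$,

$$L_0=\frac1{2x}\,\partial_x\,x^2(1-x)\,\partial_x .$$

The eigenfunctions are the Jacobi polynomials $P_k^{(1,0)}(1-2x)$, with eigenvalues $-k(k+2)/2$. They have squared norm $1/(k+1)$ and take the value $k+1$ at $x=0$. The density of $x$ is therefore

$$
p_\tau(x)=2x\sum_{k=0}^\infty(k+1)^2\,P_k^{(1,0)}(1-2x)\,e^{-k(k+2)\tau/2},\qquad0\le x\le1 . \tag{10}
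$$

Equations (3) and (10) give the joint distribution of $I$, $Q$, $U$ and $V$. The polynomials with $k=1,2$ are $2-3x$ and $3-12x+10x^2$, which yield

$$
\langle1-I\rangle=\frac{1-e^{-3\tau/2}}3,\qquad
\langle Q^2\rangle=\langle U^2\rangle=\langle V^2\rangle=\frac{5-8e^{-3\tau/2}+3e^{-4\tau}}{120}. \tag{11}
$$

The first formula is the known mean [3]. The second gives an rms polarization $\tau/\sqrt8$ for small $\tau$. This is the linear growth of [2], now with its coefficient. The growth saturates at $1/\sqrt{24}$.

The condition $\zeta\ne1$ is necessary. Suppose that $\omega_P=m_\phi$, with no Faraday rotation or birefringence. After the replacement $\phi\to i\phi$ all the $T_j$ are real, and $V=0$ identically. The state then moves on the real projective plane. We show at the end of Appendix A that Eq. (7) holds there with $a=0$ and $L_0=\nabla^2/4$. Folding the heat kernel of the sphere gives the density of $y=\sqrt{1-x}\in[0,1]$,

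$$
p^{\rm real}_\tau(y)=\sum_{k=0}^\infty(4k+1)P_{2k}(y)\,e^{-k(2k+1)\tau/2}. \tag{12}
$$

The polarization is linear, with a uniform position angle. At large $\tau$ the standard deviation of $I$ tends to $1/(3\sqrt5)$, as found in [5].

We now drop mirror symmetry and consider the whole transfer matrix, taking the domains to be identically distributed. In the circular basis $(+,-,0)$ we write $P=De^{i\Omega}$. Here $D={\rm diag}(d_+,d_-,d_0)$ is unitary, and $\Omega$ is Hermitian with zero diagonal. By the inverse function theorem this is possible for any $P$ close to a diagonal matrix. We assume $\|\Omega\|\le\epsilon'$ and define

$$
\begin{gathered}
\kappa_\pm=\langle|\Omega_{\pm0}|^2\rangle,\qquad \kappa_b=\langle|\Omega_{+-}|^2\rangle,\qquad \zeta'=\langle d_+d_-/d_0^2\rangle,\\
\tau=n(\kappa_++\kappa_-),\qquad h=\frac{\kappa_+-\kappa_-}{\kappa_++\kappa_-},\qquad\tau_b=n\kappa_b .
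\end{gathered}\tag{13}
$$

This $\tau$ agrees with Eq. (5) to leading order, and $\tau_b$ describes random linear birefringence. To lowest order in a uniform plasma,

$$|\Omega_{\pm0}|^2=\frac{g_\phi^2}8\Big|\int({\cal B}_1\mp i{\cal B}_2)\,e^{iz'/l}dz'\Big|^2 .$$

Thus $h$ is the fractional helicity of the field along the path at wave number $1/l$.

We remove the free phases by setting ${\cal V}_n=(D_n\cdots D_1)^{-1}{\cal T}_n$. This changes only the position angle of the observed polarization, by the accumulated Faraday rotation. For a Hermitian matrix $\Omega$ define $X_\Omega f(g)=\partial_rf(e^{ir\Omega}g)|_{r=0}$. Let $L_{ab}=\frac14(X_{\sigma_1}^2+X_{\sigma_2}^2)$, with the Pauli matrices acting on components $a$ and $b$. Finally, let $W$ be the diffusion on $SU(3)$ which starts at the identity and runs for time $n$ with generator

$$L=\kappa_+L_{+0}+\kappa_-L_{-0}+\kappa_bL_{+-}.$$

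We prove in Appendix B that, whenever $|f(g)-f(g')|\le\|g-g'\|$,

$$
\big|\langle f({\cal V}_n)\rangle-\langle f(W)\rangle\big|\le\frac{C\,\epsilon'\,n^{1/3}}{\sqrt{|1-\zeta'|}}, \tag{14}
$$

with an absolute constant $C$. For $\epsilon'^2\sim\kappa_++\kappa_-$ and $\zeta'$ away from 1, this is $O(\sqrt\tau\,n^{-1/6})$.

This diffusion can also be solved. Put $x_a=|\psi_a|^2$, so that $x=x_++x_-=1-x_0$. Let $v=(x_+-x_-)/x$ be the circular component of $\hat s$. On functions of the $x_a$, the operator $L_{ab}$ is the Laplacian of the Bloch sphere of the pair $(a,b)$, namely $(\partial_a-\partial_b)x_ax_b(\partial_a-\partial_b)$. Eliminating $x_0$ gives

$$
L_{\pm0}=\partial_\pm\,x_\pm(1-x)\,\partial_\pm,\qquad L_{+-}=\partial_v(1-v^2)\partial_v . \tag{15}
$$

These operators are symmetric and non-positive for the measure $dx_+dx_-=\frac12x\,dx\,dv$, and they do not raise the degree of a polynomial in $x_\pm$. They therefore preserve the space of orthogonal polynomials of each degree $k$. An orthonormal basis of this space is

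$$
e_{km}=\sqrt{(2k+2)(2m+1)}\;Z_{km}(x)P_m(v),\qquad Z_{km}(x)=x^mP^{(0,2m+1)}_{k-m}(2x-1), \tag{16}
$$

with $0\le m\le k$. We shall need $Z_{km}(1)=1$ and $Z_{k0}(0)=(-1)^k(k+1)$.

The leading part of $e_{km}$ is a positive multiple of $x^kP_m(v)$, so it suffices to follow terms of highest degree. Using $\partial_+=\partial_x+x^{-1}(1-v)\partial_v$, we find

$$
-L_{+0}\,x^kP_m=\frac{x^k}2\Big\{\big[k(k+2)-m(m+1)\big]P_m+\big[k^2+m(m+1)\big]vP_m+(2k+1)(1-v^2)P_m'\Big\}+\dots
$$

By the Legendre recurrences, the last two terms in the braces add up to

$$
\frac{(m+1)(k-m)^2}{2m+1}P_{m+1}+\frac{m(k+m+1)^2}{2m+1}P_{m-1}. \tag{17}
$$

In the basis (16) the matrix is symmetric. Each off-diagonal element is thus the geometric mean of the corresponding raising and lowering coefficients. The operator $L_{-0}$ follows from $v\to-v$, which reverses the sign of these elements. Hence $-nL$ acts in degree $k$ as a symmetric tridiagonal matrix $\Lambda_k$, with

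$$
\begin{aligned}
(\Lambda_k)_{mm}&=\frac\tau2\big[k(k+2)-m(m+1)\big]+\tau_b\,m(m+1),\\
(\Lambda_k)_{m,m-1}&=\frac{h\tau}2\,\frac{m\,[(k+1)^2-m^2]}{\sqrt{4m^2-1}} .
\end{aligned}\tag{18}
$$

This is an instance of the Racah structure of polynomials on a simplex [12].

The transition density with respect to $dx_+dx_-$ is $\sum e_{km}(x,v)\,(e^{-\Lambda_k})_{mm'}\,e_{km'}(x',v')$. An unpolarized beam corresponds to $x'=0$, where only $m'=0$ contributes. The density with respect to $dx\,dv$ is then

$$
p(x,v)=x\sum_{k=0}^\infty(-1)^k(k+1)^2\sum_{m=0}^k\sqrt{2m+1}\;\big(e^{-\Lambda_k}\big)_{m0}\,Z_{km}(x)P_m(v). \tag{19}
$$

By rotation symmetry the position angle is uniform and independent of $x$ and $v$. Equations (3) and (19) thus give the joint distribution in a helical medium. For $h=0$ we recover Eq. (10).

Since each $L_{ab}\le0$, comparison with the case $h=\tau_b=0$ shows that $\Lambda_k\ge(1-|h|)k\tau/2$. The $e_{km}$ grow only polynomially with $k$, so the series converges uniformly for $|h|<1$. For $|h|=1$ it still gives every moment.

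Each moment involves only finitely many blocks. For example, $V=-xv/2=-e_{11}/(4\sqrt3)$, and the block $k=1$ with $\tau_b=0$ gives

$$
\langle V\rangle=-\frac{h}{\sqrt{1+3h^2}}\;e^{-\tau}\sinh\Big(\frac\tau2\sqrt{1+3h^2}\Big). \tag{20}
$$

The Born approximation keeps only the initial slope, $-h\tau/2$. For $0<|h|<1$ the mean circular polarization reaches an extremum and then decays. For $|h|=1$ it tends to $-h/4$.

We turn to polarized sources, with $h=0$. A circularly polarized beam starts at $x'=v'=1$, and its intensity is $I=x$. For $\tau_b=0$ the generator is invariant under rotations of the Poincaré sphere. The same transition density therefore describes any fully polarized source with Stokes direction $\hat s_0$. The output is $(Q,U,V)=I\hat s$, and its density per unit $I$ and unit solid angle is

$$
p(I,\hat s)=\frac I{2\pi}\sum_{k=0}^\infty\sum_{m=0}^k(k+1)(2m+1)Z_{km}(I)P_m(\hat s\cdot\hat s_0)\,e^{-[k(k+2)-m(m+1)]\tau/2}. \tag{21}
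$$

The term $k=0$ gives the asymptotic values $\langle I^2\rangle=1/2$ and $\langle Q^2\rangle=1/6$ of [8].

Partial polarization requires the law of $W$ itself. As in [13], we write the generator in terms of Casimir operators. Regard the two photon states as an isospin doublet. In an irreducible representation $\pi$ of $SU(3)$, with Casimir $C_\pi$, use the usual basis labelled by isospin $J$, its component $J_3$ and hypercharge $Y$. In terms of the generators $F_i=\lambda_i/2$,

$$-L_{+0}-L_{-0}=F_4^2+F_5^2+F_6^2+F_7^2,\qquad -L_{+-}=F_1^2+F_2^2 .$$

Both are diagonal in this basis. So is $\langle\pi(W)\rangle$, and for $h=0$ its entries are

$$
\exp\Big\{-\frac\tau2\Big[C_\pi-J(J+1)-\frac34Y^2\Big]-\tau_b\big[J(J+1)-J_3^2\big]\Big\}. \tag{22}
$$

By the Peter-Weyl theorem these coefficients determine the law of $W$, and hence that of $W\rho(0)W^\dagger$ for every initial state.

## 3 CMB Intensity and Polarization

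We apply these results to the signal generated from the unpolarized part of the CMB. The primordial polarized part adds to it linearly. The relevant regime is $\tau,\tau_b\ll1$. From Eq. (15),

$$L\,x_+^rx_-^s=\kappa_+r^2x_+^{r-1}x_-^s+\kappa_-s^2x_+^rx_-^{s-1}+\text{terms of degree }r+s .$$

By induction, $\langle x_+^rx_-^s\rangle=r!\,s!\,(n\kappa_+)^r(n\kappa_-)^s$ to leading order. Thus $x_\pm$ become independent exponential variables with means $\tau(1\pm h)/2$, in line with the Born approximation for Gaussian fields [7, 9]. Since $V=(x_--x_+)/2$, its density is

$$
p(V)=\frac2\tau\exp\Big[-\frac{4|V|}{\tau\,(1-h\,{\rm sign}\,V)}\Big]. \tag{23}
$$

A fraction $(1+h)/2$ of the lines of sight has $V<0$.

For $h=0$, isotropy implies that $Q$ and $U$ have the same density as $V$. The dimming $\eta=1-I$ has density $16\eta\,\tau^{-2}e^{-4\eta/\tau}$. Its mean is $\sqrt2$ times the rms of each polarization, whatever the values of the parameters. The polarizations are far from Gaussian. A five standard deviation excursion has probability $e^{-5\sqrt2}=8.5\times10^{-4}$, against $5.7\times10^{-7}$ for a Gaussian.

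The parameters of [2] are $g_\phi=6\times10^{-11}\ {\rm GeV}^{-1}$, ${\cal B}_T=10^{-9}$ G, $l=200$ pc and $n=1000$. They give $g_\phi{\cal B}_T\approx0.18\ {\rm Mpc}^{-1}$ and

$$\tau\approx n(g_\phi{\cal B}_Tl)^2\sin^2(\Delta z/2)\approx1.3\times10^{-6}\sin^2(\Delta z/2).$$

If the domain sizes are spread over many oscillation lengths, the squared sine averages to $1/2$ and the rms of each polarization is $2.4\times10^{-7}$. The simulations of [2] used a fixed size and gave $2.0\times10^{-7}$ for both $U$ and $V$. This corresponds to $\sin^2(\Delta z/2)\approx0.4$, a factor which the quoted parameters are not precise enough to fix. The equality of the two widths agrees with Eq. (11).

The constant in Eq. (8) is generous, and at $n=1000$ the bound is too weak to serve as a practical error bar. The corrections to the variances can, however, be found directly. At lowest order in $\theta$ and fixed domain size, the circular amplitudes are $w_\pm=(\epsilon/\sqrt2)\sum_je^{i(j\Delta z\mp\beta_j)}$, up to a common phase. Pairing the angles gives

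$$\langle|w_\pm|^4\rangle=\frac{\epsilon^4}4(2n^2-n),\qquad \langle|w_+w_-|^2\rangle=\frac{\epsilon^4}4(n^2+S-n),\qquad S=\frac{\sin^2(n\Delta z)}{\sin^2\Delta z}.$$

Therefore

$$
\langle Q^2\rangle=\langle U^2\rangle=\frac{\epsilon^4}8(n^2+S-n),\qquad\langle V^2\rangle=\frac{\epsilon^4}8(n^2-S). \tag{24}
$$

For a generic phase these differ from $\tau^2/8$ by one part in $n$. When $\sin\Delta z=0$ the circular polarization vanishes at this order. The comparable size of $Q$, $U$ and $V$ noted in [2] thus depends on being away from this resonance.

The distribution also allows a confidence level to be attached to a limit. Take $h=0$, and suppose that the total induced polarization along one line of sight is known to be below $p_{\max}$. By Eq. (3) it equals $\eta$ to leading order, and the fifth percentile of $\eta$ is $0.089\,\tau$. Hence $\tau<11.3\,p_{\max}$ at 95% confidence. For spread domain sizes this reads

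$$
g_\phi{\cal B}_T<\frac{4.7}l\sqrt{\frac{p_{\max}}n}. \tag{25}
$$

This limit, like that of [2], refers to a narrow beam and a narrow frequency band. Averaging over $N$ independent lines of sight reduces the fluctuations by $N^{-1/2}$. Only the mean dimming $\tau/2$ and the mean circular polarization $-h\tau/2$ survive such averaging.

## 4 Summary and discussion

We have obtained the joint distribution of the Stokes parameters from the weak to the saturated regime. For unpolarized light in a mirror symmetric medium it is given by Eqs. (3) and (10), with an error bound which is independent of the number of domains and of optimal order in $\epsilon$. Equation (12) covers the resonant case $\omega_P=m_\phi$. Equation (19) covers helical fields, and Eqs. (21) and (22) cover polarized sources. The linear growth found in [2] is the leading term of the second moment at small $\tau$.

Our derivation assumes independent domains and no absorption. For helical fields and polarized sources the error bound is weaker, since it is not uniform in $n$ and its constant has not been evaluated. We have not solved the crossover between Eqs. (10) and (12) for $\zeta$ close to 1, apart from the variances in Eq. (24). A new experimental limit on $g_\phi$ would require the correlations between different directions and frequencies, which we have not computed.

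## Appendix A

Here we prove Eq. (7). We replace the domains one at a time, following Lindeberg's method, and carry along a correction which absorbs the anisotropy $c_j$.

Let $o$ be the ray of $e_0$. Define $X_\Omega$ on $CP^2$ by $X_\Omega f(\psi)=\partial_rf(e^{ir\Omega}\psi)|_{r=0}$. Let $|f|_m$ be the supremum of $|X_{\Omega_1}\cdots X_{\Omega_m}f|$ over all points and all Hermitian $\Omega_i$ of norm at most 1. Each $X_\Omega$ generates isometries, so it commutes with $L_0$, and its length is at most $\|\Omega\|$. The curve $e^{ir\Omega(w)}o$ is a geodesic with velocity $w$. By homogeneity, $\nabla^2$ is at each point a sum of four terms $X_\Omega^2$ with $\|\Omega\|=1$. Hence

$$|L_0f|_m\le\tfrac12|f|_{m+2}.\tag{A1}$$

We use one standard estimate ([14], Sec. 4.7). On a compact manifold with non-negative Ricci curvature, such as $CP^2$,

$$|\nabla e^{t\nabla^2}f|\le(2t)^{-1/2}\sup|f|.$$

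Call a function admissible if it obeys the Lipschitz condition stated before Eq. (7). An admissible $F$ has $|X_\Omega F|\le\|\Omega\|$ almost everywhere. We move one derivative onto $F$ and apply the estimate to each of the others, dividing the time equally among them. This gives

$$|e^{tL_0}F|_2\le2t^{-1/2},\qquad|e^{tL_0}F|_4\le(2\sqrt3)^3t^{-3/2}\le42\,t^{-3/2}.\tag{A2}$$

The diffusion satisfies $\langle x\rangle=\frac23(1-e^{-3t/2})\le t$, so we also have

$$|e^{tL_0}F-F|\le\sqrt t.\tag{A3}$$

Now regard $u_j$ and $w_j$ as real four-vectors, and $\hat K_j$ as a real orthogonal matrix. Let $\tau_j=q_1+\dots+q_j$. The covariance of $w_j$ is $\tau_j/4+\Gamma_j$, where $\Gamma_j$ has eigenvalues $\pm|c_j|/4$, each twice. If $C_j$ is the covariance of $u_j$, the recursion for $w_j$ gives

$$\Gamma_j+\frac{q_j}4=\langle\hat K_j\Gamma_{j-1}\hat K_j^{-1}\rangle+C_j .\tag{A4}$$

For a real symmetric matrix $\Gamma$ with eigenvalues $\gamma_i$ and unit eigenvectors $y_i$, put

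$$D_\Gamma f=\tfrac12\sum_i\gamma_i\,X_{\Omega(y_i)}^2f(o).$$

This is half the contraction of $\Gamma$ with the Hessian of $f$ at $o$, so it is linear in $\Gamma$. Moreover $D_{q/4}f=qL_0f(o)$ and $|D_{\Gamma_j}f|\le\frac a2|f|_2$.

Let $f$ be admissible. Then so is $F_j(\psi)=\langle f(T_n\cdots T_{j+1}\psi)\rangle$. Set $\delta^2=\epsilon^2+a$ and

$$t_j=25\delta^2+\tau_j,\qquad G_j=e^{t_jL_0}F_j,\qquad\Phi_j=G_j(o)+D_{\Gamma_j}G_j .$$

Since $\Gamma_0=0$ and $F_n=f$, Eqs. (A2) and (A3) give

$$|\Phi_0-\langle f(\psi)\rangle|\le5\delta,\qquad|\Phi_n-\langle f(\psi^B_\tau)\rangle|\le5\delta+\frac\delta5 .\tag{A5}$$

To compare consecutive terms, let $G=e^{t_{j-1}L_0}F_j$. Because $L_0$ commutes with unitary maps,

$$G_{j-1}(\psi)=\langle G(T_j\psi)\rangle,\qquad G_j=e^{q_jL_0}G .$$

Rotation by $\pi$ shows that $(u_j,K_j)$ and $(-u_j,K_j)$ have the same law, so terms odd in $u_j$ average to zero. Also

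$$T_je^{ir\Omega(w)}o=e^{i\Omega(u_j)}e^{ir\Omega(\hat K_jw)}o .$$

Conjugation preserves the norm of a generator. The mixed derivatives of $G$ along these flows are therefore bounded by $|G|_4$ times the norms of the generators. Taylor expansion in $u_j$ then gives the first two of the following estimates. Expansion in $q_j$, together with Eq. (A1), gives the last two:

$$
\begin{aligned}
|G_{j-1}(o)-G(o)-D_{C_j}G|&\le\tfrac1{24}\epsilon^2q_j|G|_4,\\
|D_{\Gamma_{j-1}}G_{j-1}-D_{\langle\hat K_j\Gamma_{j-1}\hat K_j^{-1}\rangle}G|&\le\tfrac14a\,q_j|G|_4,\\
|G_j(o)-G(o)-D_{q_j/4}G|&\le\tfrac18q_j^2|G|_4,\\
|D_{\Gamma_j}G_j-D_{\Gamma_j}G|&\le\tfrac14a\,q_j|G|_4 .
\end{aligned}
$$

The leading terms of $\Phi_j-\Phi_{j-1}$ cancel by Eq. (A4). Using $q_j\le\epsilon^2$ and Eq. (A2), we find

$$|\Phi_j-\Phi_{j-1}|\le\tfrac12\delta^2q_j|G|_4\le21\,\delta^2q_j\,t_{j-1}^{-3/2}.$$

Since $t_j-t_{j-1}=q_j\le\delta^2$, the sum over $j$ is at most

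$$21\delta^2\int_{25\delta^2}^\infty(t-\delta^2)^{-3/2}dt=\frac{42\,\delta}{\sqrt{24}}<8.6\,\delta .$$

Adding Eq. (A5) gives a total below $19\delta$, which proves Eq. (7).

In the real case we use the real projective plane, real rotations and $L_0=\nabla^2/4$. The Laplacian is now a sum of two terms, so Eq. (A1) still holds. The curvature is positive and $\langle x\rangle$ is unchanged, so Eqs. (A2) and (A3) hold as well. The $w_j$ are real two-vectors, and rotation symmetry makes their covariance $\tau_j/2$ times the identity. The same proof therefore applies, with $\Gamma_j=0$ and with $q_j/2$ in place of $q_j/4$.

## Appendix B

Here we prove Eq. (14). The norms $|f|_m$ are defined as above, now on $SU(3)$, and all implied constants are absolute.

Let ${\cal D}_j=D_j\cdots D_1$. Then ${\cal V}_j=e^{i\tilde\Omega_j}{\cal V}_{j-1}$, where

$$\tilde\Omega_j={\cal D}_{j-1}^{-1}R(\beta_j)\,\Omega_j\,R(\beta_j)^{-1}{\cal D}_{j-1}.$$

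The $(+,0)$, $(-,0)$ and $(+,-)$ entries carry the phases $e^{-i\beta_j}$, $e^{i\beta_j}$ and $e^{-2i\beta_j}$. The average of $\tilde\Omega_j$ over $\beta_j$ therefore vanishes. The only quadratic terms which survive this average are the three squared moduli, the product $\tilde\Omega_{0+}\tilde\Omega_{0-}$ and its conjugate.

Extend $X_\Omega$ linearly to complex $\Omega$, and write $X_{ab}$ for its value on a matrix unit. Averaging over domain $j$, with the earlier domains held fixed, gives

$$\tfrac12\langle X_{\tilde\Omega_j}^2\rangle=L+\chi_{j-1}M+\overline{\chi_{j-1}M},\qquad M=\tfrac12\langle\Omega_{0+}\Omega_{0-}\rangle\{X_{0+},X_{0-}\}.\tag{B1}$$

Here $\chi_j$ is the product of the phases $d_+d_-/d_0^2$ of the first $j$ domains.

Take $f$ smooth and put $f_j=e^{(n-j)L}f$. The semigroup is an average of left translations, which preserve the norms, so $|f_j|_m\le|f|_m$. Define $b_j=\langle\chi_{j-1}(Mf_j)({\cal V}_{j-1})\rangle$. Taylor expansion and Eq. (B1) give

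$$\langle f_j({\cal V}_j)\rangle-\langle f_{j-1}({\cal V}_{j-1})\rangle=2\,{\rm Re}\,b_j+O(\epsilon'^3|f|_3+\epsilon'^4|f|_4).\tag{B2}$$

In $b_{j+1}$ we may replace ${\cal V}_j$ by ${\cal V}_{j-1}$ at a cost $O(\epsilon'^4|f|_4)$. Indeed, $M$ is a second order operator of size $\epsilon'^2$, and the term linear in $\tilde\Omega_j$ averages to zero because $\chi_j$ does not depend on $\beta_j$. Replacing $f_{j+1}$ by $f_j$ has the same cost. The phase of domain $j$ is independent of the earlier domains, and so

$$b_{j+1}=\zeta'b_j+O(\epsilon'^4|f|_4).$$

Summing over $j<n$, and using $b_j=O(\epsilon'^2|f|_2)$, we get

$$(1-\zeta')\sum_{j=1}^nb_j=b_1-\zeta'b_n+O(n\epsilon'^4|f|_4)=O(\epsilon'^2|f|_2+n\epsilon'^4|f|_4).$$

The sum of Eq. (B2) over $j$ now yields

$$|\langle f({\cal V}_n)\rangle-\langle f(W)\rangle|\le C\Big[n\epsilon'^3|f|_3+\frac{\epsilon'^2|f|_2+n\epsilon'^4|f|_4}{|1-\zeta'|}\Big].\tag{B3}$$

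Finally, let $f$ be Lipschitz as in Eq. (14). Convolve it with a smooth bump of unit mass and radius $\delta\le1$ about the identity. This changes $f$ by at most $\delta$ and gives $|f|_m=O(\delta^{1-m})$. With the choice $\delta=\epsilon'n^{1/3}|1-\zeta'|^{-1/2}$, every term of Eq. (B3) is $O(\delta)$. If this $\delta$ exceeds 1, Eq. (14) is immediate because the group has diameter at most 2. This completes the proof.

## References

[1] P. Sikivie, Phys. Rev. Lett. **51**, 1415 (1983); G. Raffelt and L. Stodolsky, Phys. Rev. D **37**, 1237 (1988).

[2] N. Agarwal, P. Jain, D. W. McKay and J. P. Ralston, arXiv:0807.4587.

[3] C. Csáki, N. Kaloper and J. Terning, Phys. Rev. Lett. **88**, 161302 (2002); Y. Grossman, S. Roy and J. Zupan, Phys. Lett. B **543**, 23 (2002).

[4] A. Addazi and Q. Gan, arXiv:2612.47390.

[5] A. Mirizzi and D. Montanino, JCAP **12** (2009) 004, arXiv:0911.0015.

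[6] C. Burrage, A.-C. Davis and D. J. Shaw, arXiv:0809.1763; Phys. Rev. Lett. **102**, 201101 (2009).

[7] P. Carenza et al., arXiv:2208.04333.

[8] E. Masaki, A. Aoki and J. Soda, arXiv:1702.08843.

[9] W. Chiba, R. Jinno and K. Nomura, arXiv:2512.21108; see also arXiv:2610.11346.

[10] N. Bassan, A. Mirizzi and M. Roncadelli, arXiv:1001.5267; C. Wang and D. Lai, JCAP **06** (2016) 006, arXiv:1511.03380.

[11] J.-P. Fouque, J. Garnier, G. Papanicolaou and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007), Ch. 20.

[12] P. Iliev, arXiv:1608.04590.

[13] F. Baudoin and J. Wang, Math. Z. **275**, 135 (2013).

[14] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).
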